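\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{\bf Blow-up at the eikonal rate for the Chipot--Weissler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We consider positive solutions of
$u_t-\Delta u=u^p-m|\nabla u|^q$ in a bounded domain of $\R^N$ when
$\frac{2p}{p+1}<q<p$, a range in which the blow-up rate was an open problem. We show
that the self-similar estimate $u\le C(T-t)^{-1/(p-1)}$ fails, for all such exponents
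and in every smooth bounded domain. At each blow-up point, a solution either is
asymptotic to the solution of $u'=u^p$ or grows at least like $(T-t)^{-q/(p-q)}$.
Radially nonincreasing solutions are always of the second kind, and their final profile
is the singular solution of the eikonal equation. The exponent $q/(p-q)$ is attained
on a nonempty open set of initial data.}

\tableofcontents

\section{Introduction}

In a parabolic equation of the form
\begin{equation}
u_t-\Delta u=f(u)-g(|\nabla u|),
\end{equation}
with $f$ and $g$ increasing, the source acts most strongly at the maximum of $u$, while
the damping acts only on its slopes. To find out how such a damping affects blow-up,
Chipot and Weissler \cite{CW} introduced the problem
\begin{equation}\label{CW}
\begin{array}{ll}
u_t-\Delta u=u^p-m|\nabla u|^q\quad&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
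u(\cdot,0)=u_0&\text{in }\Omega .
\end{array}
\end{equation}
Here $p,q>1$, $m>0$, $\Omega$ is a smooth bounded domain of $\R^N$, $N\ge1$, and $u_0$
belongs to
$$X=\{\varphi\in C^1(\overline\Omega):\ \varphi\ge0,\ \varphi\not\equiv0,\
\varphi=0\text{ on }\partial\Omega\},$$
which we endow with the $C^1$ topology. We denote by $T$ the maximal existence time. If
$T<\infty$, a point $a$ is a blow-up point if $u$ is unbounded in every neighbourhood of
$(a,T)$. The existence of blow-up is given by the following result \cite{SW}.\medskip

\noindent{\bf Souplet--Weissler theorem }{\it If $1<q<p$ and $\varphi\in X$, the solution
of \eqref{CW} with $u_0=\lambda\varphi$ blows up in finite time for all large
$\lambda$.}\medskip

Two reduced equations compete for the description of the singularity. The first is the
ordinary differential equation $u'=u^p$, which suggests the self-similar, or type I,
estimate
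\begin{equation}\label{typeI}
\|u(\cdot,t)\|_\infty\le C(T-t)^{-\frac1{p-1}} .
\end{equation}
The second is the eikonal equation
\begin{equation}\label{eik}
m|\nabla u|^q=u^p,
\end{equation}
which has the singular solution
\begin{equation}\label{U}
U(x)=\left(\frac{\gamma m^{1/q}}{|x|}\right)^{\gamma},\qquad \gamma=\frac q{p-q}.
\end{equation}
The critical value of $q$ is $\frac{2p}{p+1}$. Below it, the gradient term disappears
under the scaling of the semilinear heat equation, and \eqref{typeI} holds for Sobolev
subcritical $p$ (see \cite{ST}, and \cite{PQS} together with \cite{Q}). At the critical
value there exist, for suitable parameters, self-similar solutions which blow up
\cite{STW}. Throughout this paper we assume
\begin{equation}\label{range}
\frac{2p}{p+1}<q<p .
\end{equation}
In this range Chleb\'{\i}k, Fila and Quittner \cite{CFQ} proved that radially nonincreasing
solutions satisfy $u(x,t)\le C_\ve|x|^{-\gamma-\ve}$ for every $\ve>0$. The rate in time,
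and in particular the validity of \eqref{typeI}, was left open; see the survey \cite{S}
and \cite[Chapter IV]{QS}. To our knowledge it has remained so. The closest result is
due to Guo and Souplet \cite{GS}. They showed that dead cores form at a non-self-similar
rate, and deduced fast blow-up for certain other one-dimensional equations with a
quadratic gradient term. The link between gradient damping and dead cores goes back to
\cite{KP}. Non-self-similar rates also occur in boundary gradient blow-up \cite{GH}.

Note that \eqref{range} implies $\gamma>\frac2{p-1}$. Our first result is a dichotomy
which needs no symmetry, no monotonicity and no upper bound on $p$.

\begin{theorem}\label{T1}
Let $u$ be a solution of \eqref{CW} with $T<\infty$, and let $a$ be a blow-up point. Then

\noindent(i) either
\begin{equation}\label{flat}
\lim_{t\to T}(T-t)^{\frac1{p-1}}u(a,t)=(p-1)^{-\frac1{p-1}},
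\end{equation}
(ii) or there exist $c,C>0$ such that, in a neighbourhood of $(a,T)$,
\begin{equation}\label{fast}
u_t\le Cu^{\frac pq}\qquad\text{and}\qquad u(x,t)\ge c\,(T-t+|x-a|)^{-\gamma}.
\end{equation}
\end{theorem}

For radially nonincreasing solutions the first alternative never occurs, so that none of
those which blow up satisfies \eqref{typeI}.

\begin{theorem}\label{T2}
Let $\Omega=B_R$, let $u_0\in X$ be radial and nonincreasing, and assume $T<\infty$. Then
$0$ is the only blow-up point and \eqref{fast} holds there. In particular, for $t$ close
to $T$,
\begin{equation}\label{lower}
\|u(\cdot,t)\|_\infty\ge c\,(T-t)^{-\frac q{p-q}} .
\end{equation}
Moreover
\begin{equation}\label{profile}
u(x,t)=(1+o(1))\left(u(0,t)^{-\frac1\gamma}+\frac{|x|}{\gamma m^{1/q}}\right)^{-\gamma}
\quad\text{as }(x,t)\to(0,T),
\end{equation}
and $u(x,T)/U(x)\to1$ as $x\to0$.
\end{theorem}

In the opposite direction we prove, in an arbitrary smooth bounded domain:

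\begin{theorem}\label{T3}
The estimate
\begin{equation}\label{upper}
\|u(\cdot,t)\|_\infty\le C(T-t)^{-\frac q{p-q}}
\end{equation}
holds in each of the following cases:

\noindent(i) $T<\infty$ and $u_t\ge0$ for $t$ close to $T$;

\noindent(ii) $u_0=\lambda\varphi$, for any given $\varphi\in X$ and almost every
$\lambda>0$ such that $T<\infty$.
\end{theorem}

Thus, along every ray of radially nonincreasing data, almost every solution which blows
up does so exactly at the rate $(T-t)^{-q/(p-q)}$. This rate does not depend on symmetry,
and it is stable.

\begin{theorem}\label{T4}
In every smooth bounded domain there is a nonempty open set $\CG\subset X$ such that
$T<\infty$ and both \eqref{lower} and \eqref{upper} hold for all $u_0\in\CG$. If $\Omega$
is a ball, $\CG$ contains all the radially nonincreasing data for which $T<\infty$ and
$u_t\ge0$.
\end{theorem}

The idea of the proofs is taken from the work of Li and V\'eron \cite{LV} on the isolated
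singularities of $-\Delta u+ae^{bu}=m|\nabla u|^q$ with $q>2$. There the singularity is
governed by the eikonal equation, which a change of unknown reduces to $|\nabla v|=1$.
The gradient is controlled by the methods of Bernstein and of Keller and Osserman, the
good term $(\Delta u)^2$ being the square of the defect in the eikonal equation. This
use of the equation in Bernstein's method goes back to Lions \cite{L}, and the
stationary singularities of \eqref{CW} are studied in \cite{BV}. What we add is to keep
this square intact and to couple it with the equation for $u_t/u^p$. It then forces
$(u_t+m|\nabla u|^q)/u^p$ to be close to $1$ at the points where the maximum principle is
applied. As a result the problem behaves like a first order one.

Section 2 contains the a priori estimates. Theorem \ref{T1} is proved in Section 3,
Theorem \ref{T2} in Section 4, and Theorems \ref{T3} and \ref{T4} in Section 5.

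\section{A priori estimates}

We use the standard local theory of \eqref{CW} (see \cite{QS}). The solution is
continuous in $t$ with values in $C^1(\overline\Omega)$, it depends in a $C^1$ way on
$u_0$, and its $C^1$ norm is unbounded if $T<\infty$. The comparison principle holds, and
$u>0$ in $\Omega\times(0,T)$. Since $\xi\mapsto|\xi|^q$ has a locally H\"older continuous
gradient, Schauder's estimates show that $u_t$ and $u_{x_i}$ are classical solutions of
the linearized equation in $\Omega\times(0,T)$.

We say that $f$ has a {\it backward maximum} at $(x_0,t_0)\in\Omega\times(0,T)$ if
$f(x,t)\le f(x_0,t_0)$ for all nearby $(x,t)$ with $t\le t_0$. At such a point
$\nabla f=0$ and $f_t-\Delta f\ge0$. Backward minima are defined in the same way.

\subsection{The eikonal equation}

Set
$$v=\Phi(u):=\gamma m^{\frac1q}u^{-\frac1\gamma},\qquad s=|\nabla v| .$$
Then $s^q=m|\nabla u|^q/u^p$. Hence \eqref{eik} becomes $s=1$, and $\Phi(U)=|x|$. Blow-up
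of $u$ corresponds to the vanishing of $v$, which satisfies
\begin{equation}\label{v}
v_t-\Delta v+\nu\frac{s^2}v=A\,(s^q-1),
\end{equation}
where
$$\nu=\gamma+1,\qquad A=A(v)=m^{\frac1q}u^{p-\frac pq}=A_0v^{-\kappa},\qquad
\kappa=\frac{p(q-1)}{p-q},$$
and $A_0=A_0(m,p,q)>0$. The condition $q>\frac{2p}{p+1}$ means exactly that $\kappa>1$.
Therefore
$$h:=\frac1{Av}=\frac{v^{\kappa-1}}{A_0}\to0\quad\text{as }v\to0 .$$
We also use the functions
$$z=-v_t=m^{\frac1q}\frac{u_t}{u^{p/q}},\qquad \omega=\frac zA=\frac{u_t}{u^p},\qquad
\theta=\frac{u^{1-p}}{p-1}=\frac{v}{(1+\kappa)A}.$$
The linearization of \eqref{v} is $\CL-V$, with
$$\CL=\partial_t-\Delta+\Big(\frac{2\nu}v-qAs^{q-2}\Big)\nabla v\cdot\nabla,\qquad
V=\nu\frac{s^2}{v^2}+\kappa\frac Av(1-s^q).$$
From \eqref{v} and its derivatives we obtain
\begin{equation}\label{ids}
\CL v=-A\big(1+(q-1)s^q\big)+\nu\frac{s^2}v,\qquad \CL z=Vz,\qquad
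\CL s^2=2Vs^2-2|D^2v|^2 .
\end{equation}
Finally, \eqref{v} can be written as
\begin{equation}\label{defect}
\Delta v=AE+\nu\frac{s^2}v,\qquad E:=1-s^q-\omega .
\end{equation}

\subsection{Gradient estimates}

\begin{prop}\label{grad}
Define $K>1$ by $\kappa K^q=\kappa+p\gamma+1$. There exists $M_0=M_0(\Omega,m,p,q)$ such
that, if $M\ge M_0$ and the inequality
\begin{equation}\label{G1}
m^{\frac1q}|\nabla u|\le K(M+u)^{\frac pq}
\end{equation}
holds at $t=0$, then it holds in $\overline\Omega\times[0,T)$.
\end{prop}

\begin{proof}
Let $w=\Phi(M+u)$ and $w_0=\Phi(M)$. Then $0<w\le w_0$, the number $w_0$ is small when $M$
is large, and \eqref{G1} reads $|\nabla w|\le K$. We have
\begin{equation}\label{w}
w_t-\Delta w=F(w,\nabla w):=A(w)\big(|\nabla w|^q-Y(w)\big)-\nu\frac{|\nabla w|^2}w,
\end{equation}
where $Y(w)=(1-(w/w_0)^\gamma)^p$ satisfies $0\le Y\le1$ and $|wY'|\le p\gamma$.

\step{Step 1: the boundary.} Let $d$ be the distance to $\partial\Omega$, and put
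$\underline w=w_0-Kd$ in $\{d<w_0/K\}$. If $w_0$ is small, $d$ is smooth there and, as
$\kappa>1$,
$$K\Delta d+\nu K^2/\underline w\le A(\underline w)(K^q-1).$$
Hence $\underline w$ is a subsolution of \eqref{w}. It lies below $w$ at $t=0$, equals $w$
on $\partial\Omega$, and vanishes on $\{d=w_0/K\}$. By comparison
$\underline w\le w\le w_0$, so $|\nabla w|\le K$ on $\partial\Omega$.

\step{Step 2: the interior.} If the claim is false, $|\nabla w|^2$ has a backward maximum
at a point where $K<|\nabla w|\le K+1$. Differentiating \eqref{w}, we find
$0\le2F_w|\nabla w|^2$ at this point. But
$$F_w\le\frac{A(w)}w\big(\kappa+p\gamma-\kappa K^q\big)+\frac{\nu(K+1)^2}{w^2}
=\frac{\nu(K+1)^2-wA(w)}{w^2},$$
which is negative if $w_0$ is small.
\end{proof}

We fix $M$ such that \eqref{G1} holds, and set $K_1=2K$. There is then $\ell_0\in(0,1]$,
depending on $u$ only through $M$, such that
\begin{equation}\label{G2}
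s\le K_1,\qquad h\le1,\qquad \CL v\le-\tfrac34A\qquad\text{wherever }v\le\ell_0 .
\end{equation}
All the computations on $v$ below are made in this region.

\begin{lemma}\label{reg}
1- For $0<\ell\le\ell_0$ there exist $r_0,C>0$, depending on $u$ only through $M$, such
that if $v(x,t)=\ell$, then $B_{r_0}(x)\subset\Omega$ and
$$u+|\nabla u|\le C\quad\text{in }B_{r_0}(x)\times[(t-r_0^2)_+,t].$$

\noindent 2- If $T<\infty$, then $u$ extends to a continuous function from
$\overline\Omega\times[0,T]$ to $[0,\infty]$. The set of blow-up points is
$\CB=\{u(\cdot,T)=\infty\}$, and it is a nonempty compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Extended by $w_0$ outside $\Omega$, the function $w(\cdot,t)$ is $K$-Lipschitz in $\R^N$.
Given $y\in\Omega$, $t'<T$ and $d>0$, put
$$\overline w=w(y,t')+K\sqrt{|x-y|^2+d^2}+C_d(t-t'),\qquad C_d=1+\frac{NK}d+A(Kd)K^q .$$
Then $w<\overline w$ at $t=t'$ and on $\partial\Omega\times[t',T)$. At a first contact
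point we would have $w_t\ge C_d$, $\Delta w\le NK/d$ and $w\ge Kd$, which contradicts
\eqref{w}. Consequently
\begin{equation}\label{modulus}
w(y,t)\le w(y,t')+Kd+C_d(t-t')\qquad\text{for }t'\le t<T .
\end{equation}
If $v(x,t)=\ell$, then $w(x,t)$ is a number in $(0,w_0)$ determined by $\ell$ and $M$.
Assertion 1 follows from this, the Lipschitz bound, \eqref{modulus} and \eqref{G1}.

Inequality \eqref{modulus} also gives $\limsup_{t\to T}w(y,t)\le\liminf_{t\to T}w(y,t)$.
Thus $w(\cdot,t)$ converges as $t\to T$, uniformly by the Lipschitz bound. The limit
equals $w_0$ on $\partial\Omega$. It vanishes somewhere, since otherwise $u$ would be
bounded in $C^1(\overline\Omega)$ by \eqref{G1}. This proves assertion 2.
\end{proof}

When $T<\infty$ we set
$$Q_\ell=\{(x,t)\in\Omega\times[0,T):v\le\ell\},\qquad
\Sigma_\ell=\{(x,t)\in\Omega\times[0,T]:v=\ell\}.$$
As $\ell\to0$, these sets shrink to $\CB\times\{T\}$; in particular they do not meet
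$\{t=0\}$ for small $\ell$. The set $\Sigma_\ell$ is compact and disjoint from
$\CB\times\{T\}$. By interior estimates, $u$, $u_t$ and $\nabla u$ are of class $C^{2,1}$
near $\Sigma_\ell$, up to $t=T$. In particular $z$ and $\omega$ are bounded on
$\Sigma_\ell$.

In the rest of the paper $\alpha>0$ is a fixed number such that $2\alpha<\kappa-1$ and
$4\alpha qK_1^q\le1$.

\begin{lemma}\label{sharp}
Let $\ell_1\le\ell_0$ be small enough, in terms of $m,p,q$. If
\begin{equation}\label{G3}
s^2\le1+K_1^2\,(v/\ell_1)^{2\alpha}\quad\text{wherever }v\le\ell_1
\end{equation}
holds at $t=0$, then it holds for all $t<T$. This is the case if
$\ell_1<\Phi(\|u_0\|_\infty)$.
\end{lemma}

\begin{proof}
The function $f=s^2-1-K_1^2(v/\ell_1)^{2\alpha}$ is negative where $v=\ell_1$. If
\eqref{G3} fails, $f$ has a positive backward maximum at a point where $v<\ell_1$. There
$s^2-1>K_1^2(v/\ell_1)^{2\alpha}\ge v^{2\alpha}$ and $2s^2(s^q-1)\ge s^2-1$. By
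\eqref{ids},
$$0\le\frac vA\CL f\le2\nu K_1^4h-\kappa(s^2-1)+2\alpha qK_1^q(s^2-1)
\le2\nu K_1^4h-\tfrac12v^{2\alpha}.$$
This is impossible for small $v$, because $2\alpha<\kappa-1$.
\end{proof}

We fix $\ell_1$ such that \eqref{G3} holds. The same $M$ and $\ell_1$ can be used for all
the data in a bounded subset of $X$.

\subsection{Estimates of the time derivative}

The potential $V$ is of order $v^{-1-\kappa}$ where $s$ is not close to $1$, for instance
at the maximum of $u$. The next lemma absorbs this part of $V$ in the Hessian term of
\eqref{ids}.

\begin{lemma}\label{bern}
Let $\eta_0=1/(12K_1^2)$, let $G(v)$ be either $\ln v$ or $v^\alpha$, and let $\zeta$ be
a $C^{2,1}$ function. Assume that
$$Z=z\,\zeta\,e^{\eta_0s^2+G(v)}$$
has a backward maximum at a point where $z>0$, $\zeta>0$ and $v\le\ell_0$. Then, at this
point,
\begin{equation}\label{B}
0\le\frac Av\Big(2\kappa\omega-\frac12vG'(v)+Ch\Big)+\frac{\CL\zeta}\zeta
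+4\frac{|\nabla\zeta|^2}{\zeta^2},
\end{equation}
with $C=C(N,m,p,q)$.
\end{lemma}

\begin{proof}
By \eqref{ids},
$$0\le\CL\ln Z=(1+2\eta_0s^2)V+\frac{|\nabla z|^2}{z^2}-2\eta_0|D^2v|^2
+G'\CL v-G''s^2+\frac{\CL\zeta}\zeta+\frac{|\nabla\zeta|^2}{\zeta^2}.$$
Since $\nabla\ln Z=0$ and $12\eta_0^2K_1^2=\eta_0$,
$$\frac{|\nabla z|^2}{z^2}\le\eta_0|D^2v|^2+\frac C{v^2}+3\frac{|\nabla\zeta|^2}{\zeta^2}.$$
By \eqref{defect}, $V=\frac\kappa v(z+\Delta v)-(\kappa-1)\nu s^2v^{-2}$. Hence
$$(1+2\eta_0s^2)V\le\frac{2\kappa}v\big(z+\sqrt N|D^2v|\big)
\le2\kappa\omega\frac Av+\eta_0|D^2v|^2+\frac C{v^2}.$$
Finally $G'\CL v-G''s^2\le-\frac12AG'+Cv^{-2}$. We add these inequalities and use
$v^{-2}=hA/v$.
\end{proof}

\begin{lemma}\label{mp}
There exists $\ell_2\in(0,\ell_1]$, depending on $u$ only through $\ell_1$, with the
following property. Let $\ell\le\ell_2$, $0\le t_1<t_2<T$ and
$\CD=\{v\le\ell,\ t_1\le t\le t_2\}$. Let $\partial_p\CD$ be the set of the points of
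$\CD$ where $v=\ell$ or $t=t_1$.

\noindent 1- If $y\in C(\CD)$ is a classical solution of $\CL y=Vy$ in
$\CD\setminus\partial_p\CD$ and $y\ge c>0$ on $\partial_p\CD$, then $y\ge c/3$ in $\CD$.

\noindent 2- If $z\in C(\CD)$ and $z\le\frac1{10\ell}$ on $\partial_p\CD$, then
$z\le\frac1\ell$ in $\CD$.
\end{lemma}

\begin{proof}
1- By \eqref{G3}, $V\ge-C\frac Av(v/\ell_1)^{2\alpha}$. Hence, where $y>0$,
$$\CL(\ln y-v^\alpha)\ge\frac Av\Big(\alpha v^\alpha(1-Ch)-C(v/\ell_1)^{2\alpha}\Big)>0$$
if $\ell_2$ is small. So $ye^{-v^\alpha}$, which is larger than $c/3$ on $\partial_p\CD$,
cannot reach the value $c/3$ for a first time.

\noindent 2- The function $Z=ze^{\eta_0s^2+v^\alpha}$ is less than $1/\ell$ on
$\partial_p\CD$. Suppose that it reaches $1/\ell$ for a first time. At that point
$0<z\le1/v$, that is $0<\omega\le h$. Then \eqref{B} with $\zeta=1$ gives
$\alpha v^\alpha\le Ch$, which is false if $\ell_2$ is small.
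\end{proof}

\section{General solutions}

In this section $T<\infty$, and the constants $C$ depend only on $N,m,p,q$. The two
alternatives of Theorem \ref{T1} correspond to the sign of $\limsup\omega$ at $(a,T)$.

\subsection{The equation for $u_t/u^p$}

Introduce the operator
$$\CP=\frac vA\Big(\CL+\frac{2\kappa}v\nabla v\cdot\nabla\Big).$$
At a backward maximum of $f$ we have $\CP f\ge0$.

\begin{lemma}
In $Q_{\ell_0}\cap\{t>0\}$ there holds, uniformly for $j$ in bounded subsets of $\R$,
\begin{align}
\CP v^j&=-j\,v^j\big(1+(q-1)s^q+O(h)\big),\label{P1}\\
\CP\omega&=\big(-q\kappa s^q+O(h)\big)\,\omega,\label{P2}\\
\CP s^2&\le C-\frac{E^2}{2Nh}.\label{P3}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{P1} follows from \eqref{ids} and the chain rule. From $z=A\omega$ and
$\nabla A=-\kappa A\nabla v/v$ we get $\CP\omega=\frac vA(V-\CL A/A)\,\omega$. Now
$$\frac vAV=\kappa(1-s^q)+O(h),\qquad
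\frac vA\,\frac{\CL A}A=\kappa\big(1+(q-1)s^q\big)+O(h),$$
which gives \eqref{P2}. Next,
$\frac{2\kappa}v\nabla v\cdot\nabla s^2\le|D^2v|^2+Cv^{-2}$, so that
$\CP s^2\le C-\frac vA|D^2v|^2$. By \eqref{defect},
$$|D^2v|^2\ge\frac{(\Delta v)^2}N\ge\frac{A^2E^2}{2N}-\frac C{v^2},$$
and \eqref{P3} follows.
\end{proof}

The square in \eqref{P3} first yields an estimate of Keller--Osserman type.

\begin{lemma}\label{KO}
For every $\ve>0$ there exists $\ell>0$ such that $\omega\le1+\ve$ in $Q_\ell$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$ and let $\ell$ be small. Choose $L>0$ so large that
$$f=\omega+\eta s^2-1-\eta(K_1^2+1)-Lv$$
is negative on $\Sigma_\ell$. If $f$ is positive somewhere in $Q_\ell$, it has a positive
backward maximum there. At that point $\omega-1\ge\eta+Lv$ and $|E|\ge\omega-1$. By
\eqref{P1}--\eqref{P3},
$$0\le\CP f\le C\omega-\frac{\eta(\omega-1)^2}{2Nh}
\le(\omega-1)^2\Big(\frac{2C}{\eta^2}-\frac\eta{2Nh}\Big).$$
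This is impossible if $\ell$ is small in terms of $\eta$, whatever $L$ is. Hence
$\omega\le1+\eta(K_1^2+1)+Lv$ in $Q_\ell$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Classification of blow-up points}

\begin{prop}\label{propflat}
Let $a\in\CB$. If $\displaystyle\limsup_{(x,t)\to(a,T)}\omega(x,t)>0$, then
$\displaystyle\lim_{t\to T}\frac{\theta(a,t)}{T-t}=1$.
\end{prop}

\begin{proof}
There exist $\delta\in(0,\frac18)$ and points $(x_n,t_n)\to(a,T)$, $t_n<T$, such that
$\omega(x_n,t_n)\ge4\delta$. By Lemma \ref{reg}, $\theta_n:=\theta(x_n,t_n)\to0$. Let
$\beta=\max\{2,\frac q{q-1}\}$ and, for $t\le t_n$, define
$$\rho=\frac{t_n-t+\theta_n}\theta,\qquad \xi=\frac{|x-x_n|}v,\qquad
H=(\rho-1)^2+\xi^\beta .$$
We shall find, at any given time close to $T$, a point where $H$ is small.

\step{Step 1: an inequality for $H$.} The function $\theta$ is a multiple of
$v^{1+\kappa}$, and $v/A=(1+\kappa)\theta$. So \eqref{P1} gives
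$$\CP\rho=(1+\kappa)\big(\rho-1+(q-1)s^q\rho\big)+O(h\rho),\qquad
\frac vA|\nabla\rho|^2=O(h\rho^2).$$
Since $\rho(\rho-1)\ge-\frac14$, we deduce
$$\CP(\rho-1)^2\ge2(1+\kappa)(\rho-1)^2-Cs^q-Ch(1+\rho^2).$$
Applying the product rule to $|x-x_n|^\beta v^{-\beta}$, we obtain in the same way
$$\CP\xi^\beta\ge\beta\xi^\beta-\beta qs^{q-1}\xi^{\beta-1}-Ch(1+\xi^\beta).$$
We use Young's inequality, together with $\beta(q-1)\ge q$ and $s\le K_1$. It follows
that, for small $v$,
\begin{equation}\label{PH}
\CP H\ge H-C_1(s^q+h),\qquad C_1=C_1(N,m,p,q).
\end{equation}

\step{Step 2: the auxiliary function.} Let $\mu=\min\{1,q\kappa\delta/(C_1+1)\}$ and, for
$\eta\in(0,1)$,
$$\Lambda=1-\omega-\eta s^2+\mu H .$$
At the points where $\delta\le\omega\le2$, \eqref{P2}, \eqref{P3} and \eqref{PH} give
$$\CP\Lambda\ge\mu s^q+\mu H+\frac{\eta E^2}{2Nh}-C(\eta+h).$$
Now $s^q+H=1-\omega-E+H\ge\Lambda-|E|$ and
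$|E|\le\frac{\eta E^2}{2Nh}+\frac{Nh}{2\eta}$. Therefore
\begin{equation}\label{PL}
\CP\Lambda\ge\mu\Lambda-C_2\Big(\eta+\frac h\eta\Big)\qquad
\text{where }\delta\le\omega\le2,
\end{equation}
with $C_2=C_2(N,m,p,q)$.

\step{Step 3: the barrier.} Let $\rho_*>1$ be the largest root of $\mu(\rho-1)^2=2+\rho$.
Fix $j\in(0,1)$ so small that $(1-4\delta)\rho_*^j\le1-3\delta$ and, by \eqref{P1},
$\CP\theta^{-j}\le\frac\mu2\theta^{-j}$. Let $0<\ve\le\min\{\delta,\mu/13\}$ and
$$\Gamma=\ve+(1-4\delta)(\theta_n/\theta)^j .$$
Using Lemma \ref{KO}, we choose first $\eta$ and then $\ell\le\ell_0/2$, both independent
of $n$, so that in $Q_\ell$ we have \eqref{PH} and
$$\eta K_1^2\le\frac\ve2,\qquad \omega\le1+\frac\ve2,\qquad
C_2\Big(\eta+\frac h\eta\Big)<\frac{\mu\ve}2 .$$
Consider a point of $Q_\ell$ where $t\le t_n$ and $\Lambda\le\Gamma$. There
$\mu H\le\Gamma+\ve$. Since $\theta_n/\theta\le\rho$, this implies
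$\mu(\rho-1)^2\le2+\rho$, hence $\rho\le\rho_*$. Consequently $\Gamma\le1-2\delta$ and
$1-\omega\le\Gamma+\eta s^2\le1-\delta$. We have shown that
\begin{equation}\label{sub}
\Lambda\le\Gamma\quad\Longrightarrow\quad
\mu H\le\Gamma+\ve,\quad\rho\le\rho_*,\quad\delta\le\omega\le2 .
\end{equation}
Together with \eqref{PL}, this gives
\begin{equation}\label{cross}
\Lambda=\Gamma\quad\Longrightarrow\quad
\CP(\Lambda-\Gamma)>\frac\mu2\Gamma-\frac{\mu\ve}2>0 .
\end{equation}

\step{Step 4: end of the proof.} Let $\tau>0$ be so small that $\theta\le4\tau$ implies
$v\le\ell$, and that $\tau<T$. For large $n$, the compact set
$$\{(x,t):\ T-\tau\le t\le t_n,\ \ \theta\le4\tau,\ \ \Lambda\le\Gamma\}$$
contains $(x_n,t_n)$, because $H=0$ and $\Lambda\le1-4\delta<\Gamma$ at that point. Let
$(y_n,t'_n)$ be a point of this set with the smallest time. If $t'_n>T-\tau$ and
$\theta(y_n,t'_n)<4\tau$, then $\Lambda-\Gamma$ vanishes and has a backward minimum there,
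which contradicts \eqref{cross}. Hence either $t'_n=T-\tau$ or $\theta(y_n,t'_n)=4\tau$.

In both cases $\theta(y_n,t'_n)\ge\tau/(2\rho_*)$ for large $n$, by \eqref{sub}. Since
$\theta_n\to0$, we get $\Gamma\le2\ve$ at this point for large $n$, and so
$$H(y_n,t'_n)\le\frac{3\ve}\mu<\frac14 .$$
This excludes the case $\theta(y_n,t'_n)=4\tau$, in which $\rho\le\frac12$. Thus
$t'_n=T-\tau$, and
$$\left|\frac{t_n-T+\tau+\theta_n}{\theta(y_n,T-\tau)}-1\right|
\le\Big(\frac{3\ve}\mu\Big)^{\frac12},\qquad
|y_n-x_n|\le\Big(\frac{3\ve}\mu\Big)^{\frac1\beta}v(y_n,T-\tau).$$
If $\ve/\mu$ is small, \eqref{G2} and the second inequality give
$$\left|\frac{v(x_n,T-\tau)}{v(y_n,T-\tau)}-1\right|
\le K_1\Big(\frac{3\ve}\mu\Big)^{\frac1\beta}.$$
Letting $n\to\infty$, we conclude that
$|\theta(a,T-\tau)/\tau-1|\le C(\ve/\mu)^{1/\beta}$ for all small $\tau$. Since $\mu$ does
not depend on $\ve$, the proposition is proved.
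\end{proof}

\begin{prop}\label{propeik}
Let $a\in\CB$. If $\displaystyle\limsup_{(x,t)\to(a,T)}\omega(x,t)\le0$, then $z$ is
bounded from above in a neighbourhood of $(a,T)$.
\end{prop}

\begin{proof}
Put $\zeta=\ell+v-|x-a|^2$ and $D_\ell=Q_\ell\cap\{\zeta\ge0\}$. The sets $D_\ell$ shrink
to $(a,T)$ as $\ell\to0$. Each of them contains all the points with $t<T$ which are close
enough to $(a,T)$, and $\zeta\ge\ell/2$ at those points. In $D_\ell$ we have
$|x-a|^2\le2\ell$. Hence, for small $\ell$, $|\nabla\zeta|\le C$ and
$$\CL\zeta\le-\tfrac34A+2N+C\sqrt\ell\,A\le-\tfrac12A .$$
Let $G$ and $Z$ be as in Lemma \ref{bern}, and suppose that
\begin{equation}\label{cond}
2\kappa\omega-\tfrac12vG'(v)+Ch\le0\quad\text{in }D_\ell,
\end{equation}
where $C$ is the constant in \eqref{B}. We claim that $Z$ is then bounded from above in
$D_\ell$. Indeed, let $T'<T$ and suppose that the maximum of $Z$ in
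$D_\ell\cap\{t\le T'\}$ is positive. If it is attained on $\Sigma_\ell$, it is bounded
independently of $T'$. Otherwise it is a backward maximum, and \eqref{B} gives
$A\zeta\le C$. In that case $z\zeta=\omega A\zeta\le C$, since $\omega$ is bounded from
above by \eqref{cond}. This proves the claim.

By assumption, \eqref{cond} holds with $G=\ln v$ if $\ell$ is small. Hence $zv$ is bounded
from above near $(a,T)$. This means that $\omega\le Lv^{\kappa-1}$ there, for some $L>0$.
Since $\alpha<\kappa-1$, condition \eqref{cond} now holds with $G=v^\alpha$ and a smaller
$\ell$. A second application of the claim bounds $z$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The conclusion of Proposition \ref{propflat} is \eqref{flat}. If that proposition does not
apply, Proposition \ref{propeik} gives $z\le L$ near $(a,T)$ for some $L>0$, which is the
first inequality in \eqref{fast}. Since $v(a,T)=0$, we deduce $v(a,t)\le L(T-t)$. By
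\eqref{G2},
$$v(x,t)\le L(T-t)+K_1|x-a|$$
near $(a,T)$, which is the second inequality.\qed

\section{Radial solutions}

In this section the assumptions are those of Theorem \ref{T2}, and $r=|x|$. The solution
is radial. In the half ball $\{x_1>0\}$, the function $-u_{x_1}$ solves the linearized
equation with nonnegative initial and boundary values. By the strong maximum principle
and Hopf's lemma, $u_r<0$ for $0<r<R$, and $u_{rr}(0,t)<0$, when $0<t<T$. The inequality
$u_r<0$ persists at $t=T$ outside $\CB$. Hence $0\in\CB$, $s=v_r$, and for small $\ell$ the
quotient $s/r$ has a positive lower bound on $\Sigma_\ell$. Moreover, for $r>0$,
\begin{equation}\label{sr}
\CL s+\frac{N-1}{r^2}s-Vs=0 .
\end{equation}

\subsection{A lower estimate of the gradient}

We use the method of Friedman and McLeod \cite{FM}, with a comparison function adapted to
the eikonal scale.

\begin{lemma}\label{FM}
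Let $1<k<\frac{\kappa+1}2$. There exist $\sigma,\ve,\ell>0$ such that
\begin{equation}\label{slope}
v_r\ge\sigma\tanh\big(\ve rv^{-k}\big)\quad\text{in }Q_\ell .
\end{equation}
\end{lemma}

\begin{proof}
Since $k<\kappa$, we can fix $\sigma\in(0,1)$ such that
$$c_1:=\kappa(1-\sigma^q)-k\big(1+(q-1)\sigma^q\big)>0 .$$
Let $\ve\in(0,1]$, $\xi=\ve rv^{-k}$, $\chi=\tanh$ and $\psi=\sigma\chi(\xi)$. We have
$$\CL r\le-\frac{N-1}r+\frac{2\nu s}v,\qquad
\CL v^{-k}\le k\frac Av\big(1+(q-1)s^q\big)v^{-k}.$$
Hence, with constants independent of $\ve$,
$$\CL\xi\le-\frac{N-1}{r^2}\xi+Cv^{-k-1}s+k\frac Av\big(1+(q-1)s^q\big)\xi,\qquad
|\nabla\xi|^2\le Cv^{-2k}(1+\xi^2).$$
For $\xi\ge0$ the function $\chi$ satisfies
$$0\le\chi'\le1,\qquad 0\le\chi-\xi\chi'\le C\xi^2\chi,\qquad
(1+\xi^2)|\chi''|\le C\chi .$$
Therefore, at the points where $s<\psi$,
$$\CL\psi+\frac{N-1}{r^2}\psi-V\psi\le\Big(Cv^{-2k}-c_1A_0v^{-1-\kappa}\Big)\psi .$$
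Since $2k<1+\kappa$, the right-hand side is nonpositive in $Q_\ell$ for some $\ell$
independent of $\ve$. We then choose $\ve$ such that $s\ge\psi$ on $\Sigma_\ell$. Both
functions vanish at $r=0$, and $V$ is bounded in $Q_\ell\cap\{t\le T'\}$ for each $T'<T$.
By \eqref{sr} and the maximum principle, applied to $s-\psi$ on the set where it is
negative, this set is empty.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\step{Step 1: the blow-up set.} If $v(r_1,T)=0$ for some $r_1>0$, then $v(\cdot,t)\to0$
uniformly on $[0,r_1]$. But then \eqref{slope} gives $v_r\ge\sigma/2$ on $[r_1/2,r_1]$ for
$t$ close to $T$, a contradiction. Hence $\CB=\{0\}$.

\step{Step 2: exclusion of \eqref{flat}.} Assume that $\theta(0,t)/(T-t)\to1$. Since
$\theta_t=-\omega$, \eqref{defect} can be written as
\begin{equation}\label{div}
\theta_t+1=s^q+\operatorname{div}\big(A^{-1}\nabla v\big)+O(h).
\end{equation}
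For small $\tau>0$ let $d=v(0,T-\tau)$ and $\varrho=d^{(1+k)/2}$. As $\tau\to0$, we have
$d\to0$, $\varrho/d\to0$ and $d^k/\varrho\to0$. By \eqref{G2}, in the cylinder
$B_\varrho\times(T-2\tau,T-\tau)$ the function $v$ is comparable to $d$, and
$\theta=(T-t)(1+o(1))$ uniformly.

We take the mean value of \eqref{div} over this cylinder. The mean of the left-hand side
tends to $0$. By the divergence theorem, the mean of the last two terms is
$O(d^\kappa/\varrho+d^{\kappa-1})$, which also tends to $0$. On the other hand, by
\eqref{slope}, the mean of $s^q$ is at least $\sigma^q-o(1)$. This is a contradiction. By
Theorem \ref{T1}, \eqref{fast} holds at $a=0$, and \eqref{lower} follows.

\step{Step 3: the profile.} Let $(r_1,t)\to(0,T)$ with $t<T$, and put $d=v(r_1,t)\to0$. For
$0<r\le r_1$ we have $v\le d$ and $z\le C$, and $A^{-1}$ is nondecreasing in $r$. So
\eqref{defect} gives
$$1-s^q\le\frac1A\Big(C+s_r+\frac{N-1}rs\Big)\le\Big(\frac sA\Big)_r+\frac{Cd^\kappa}r .$$
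We use this inequality for $r\ge d^2$, and $1-s^q\le1$ for $r\le d^2$. It follows that
$$\int_0^{r_1}(1-s^q)\,dr\le d^2+Cd^\kappa(1+|\ln d|)=o(d).$$
By \eqref{G3}, $-o(1)\le1-s\le1-s^q+o(1)$ uniformly on $[0,r_1]$. Hence
$$r_1+v(0,t)-d=\int_0^{r_1}(1-s)\,dr=o(d+r_1).$$
This means that $v(r_1,t)=(1+o(1))(v(0,t)+r_1)$, which is \eqref{profile}. Letting $t\to T$
gives the final profile.\qed

\section{Upper estimate and stability}

\subsection{Proof of Theorem \ref{T3}}

\step{Case (i).} Since $u$ blows up, the strong maximum principle gives $u_t>0$ in $\Omega$
for $t$ close to $T$, and also at $t=T$ outside $\CB$. Hence, for small $\ell$, the function
$z$ has a positive minimum on $\Sigma_\ell$. By Lemma \ref{mp},
\begin{equation}\label{zlow}
z\ge c>0\quad\text{in }Q_\ell .
\end{equation}
If $v(x,t)\le\ell$, then $v(x,\cdot)$ decreases at a speed at least $c$ on $[t,T)$ and
remains positive. Thus $v(x,t)\ge c(T-t)$, which proves \eqref{upper}.

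\step{Case (ii).} We use the differentiability of monotone functions, in the spirit of
Struwe's monotonicity trick \cite{St}. Let $u^\lambda$ be the solution with initial value
$\lambda\varphi$, let $T(\lambda)$ be its existence time, and let
$v^\lambda=\Phi(u^\lambda)$. The function $T(\lambda)$ is nonincreasing. It is therefore
enough to prove \eqref{upper} at a point $\lambda_0$ where it is finite and
differentiable. Put $T_0=T(\lambda_0)$.

We take the same $M$ and $\ell_1$ for all $\lambda\in[\lambda_0,\lambda_0+1]$, with
$\ell_1<\Phi((\lambda_0+1)\|\varphi\|_\infty)$. Let $\ell=\ell_2$, and let $r_0$ be given by
Lemma \ref{reg}. Fix a positive $t_1\in(T_0-r_0^2,T_0)$, and then
$\lambda_1\in(\lambda_0,\lambda_0+1]$ such that $T(\lambda_1)>t_1$. The function
$W=\partial_\lambda u^\lambda$ solves the linearized problem with initial value $\varphi$.
It is therefore positive in $\Omega$ for $t>0$.

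We claim that $W\ge c>0$ on $\{v^\lambda=\ell,\ t<T(\lambda)\}$, uniformly for
$\lambda\in[\lambda_0,\lambda_1]$. For $t\le t_1$ this follows from continuity and
compactness. For the same reason $W(\cdot,t_1)\ge c_1>0$ at the points whose distance to
$\partial\Omega$ is at least $r_0/2$. Now let $v^\lambda(\bar x,\bar t)=\ell$ with
$\bar t>t_1$. Since $\bar t-t_1<r_0^2$, Lemma \ref{reg} shows that in
$B_{r_0/2}(\bar x)\times[t_1,\bar t]$ the function $W$ is a positive supersolution of a
heat equation with uniformly bounded drift. We compare it with the subsolution
$$c_1e^{-C(t-t_1)}\big(1-4r_0^{-2}|x-\bar x|^2\big)^2,$$
where $C$ is large, and the claim follows.

The function $y=-\partial_\lambda v^\lambda=m^{1/q}(u^\lambda)^{-p/q}W$ solves $\CL y=Vy$.
By the claim and Lemma \ref{mp},
$$-\partial_\lambda v^\lambda\ge c_2>0\quad\text{wherever }v^\lambda\le\ell,\qquad
\lambda_0\le\lambda\le\lambda_1 .$$
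Let $L>|T'(\lambda_0)|$ and $\lambda(t)=\lambda_0+(T_0-t)/L$. For $t$ close to $T_0$ we have
$\lambda(t)\le\lambda_1$ and $T(\lambda(t))>t$. If $v^{\lambda_0}(x,t)\le\ell$, an
integration in $\lambda$ gives
$$v^{\lambda_0}(x,t)\ge v^{\lambda(t)}(x,t)+c_2(\lambda(t)-\lambda_0)
\ge\frac{c_2}L(T_0-t).$$
This proves \eqref{upper}.\qed

\subsection{Proof of Theorem \ref{T4}}

Let $\CG$ be the set of the $u_0\in X$ such that $T<\infty$ and $z$ lies between two
positive constants in some $Q_\ell$. As seen in the proofs of Theorems \ref{T1} and
\ref{T3}, these two bounds imply \eqref{lower} and \eqref{upper}. In a ball, Theorem
\ref{T2} and \eqref{zlow} show that $\CG$ contains the radially nonincreasing data for
which $T<\infty$ and $u_t\ge0$. It remains to prove that $\CG$ is open and nonempty in
every domain.

\step{Step 1: a criterion.} Let $0<c_0\le C_0$, $0<\ell\le\min\{\ell_2/3,1/(20C_0)\}$,
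$\tau>0$ and $t_1\in[0,T)$. Assume that $u_t$ is continuous in $\Omega\times[t_1,T)$ and
that
\begin{itemize}
\item[(a)] $c_0\le z(x,t_1)\le C_0$ whenever $v(x,t_1)\le2\ell$;
\item[(b)] if $v(x,t)=\ell$, $t_1\le t\le t_1+\tau$ and $t<T$, then $v(x,t_1)\le2\ell$ and
$|z(x,t)-z(x,t_1)|\le c_0/2$;
\item[(c)] $\min v(\cdot,t_1)<\min\{\ell,c_0\tau/6\}$.
\end{itemize}
Then $u_0\in\CG$. Indeed, let $t_2<\min\{T,t_1+\tau\}$ and let $\CD$ be as in Lemma
\ref{mp}. By (a) and (b), $c_0/2\le z\le2C_0\le\frac1{10\ell}$ on $\partial_p\CD$. Hence
$c_0/6\le z\le1/\ell$ in $\CD$. By (c) and the positivity of $v$, this forces
$T<t_1+\tau$. The two bounds on $z$ therefore hold up to the time $T$.

\step{Step 2: $\CG$ is open.} Let $\bar u$ be the solution with initial value
$\bar u_0\in\CG$, and let $\bar T$ be its blow-up time. We take the same $M,\ell_1,\ell_2$
for all $u_0$ in a bounded neighbourhood of $\bar u_0$. We choose $c_0,C_0,\ell$ as in
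Step 1, such that
\begin{equation}\label{zbar}
2c_0\le\bar z\le C_0/2\quad\text{wherever }\bar v\le3\ell .
\end{equation}
By Lemma \ref{reg} and interior parabolic estimates, $u$ and $u_t$ are uniformly H\"older
continuous in a backward cylinder of fixed size at each point where $v=\ell$ and
$t\ge\bar T/2$. So there is $\tau>0$ such that (b) holds for all these data and all
$t_1\ge\bar T/2$. Now fix $t_1\in[\bar T/2,\bar T)$ such that $\bar u$ satisfies (c). If
$u_0$ is close enough to $\bar u_0$, then $T>t_1$ and $u(\cdot,t_1)$ is close to
$\bar u(\cdot,t_1)$ in $C^1(\overline\Omega)\cap C^2_{loc}(\Omega)$. Thus (a) and (c) hold,
and $u_0\in\CG$.

\step{Step 3: $\CG$ is nonempty in a large ball.} By the Souplet--Weissler theorem there is
a datum $\varphi$ in $B_1$ whose solution blows up. In $B_R$ we take
$$u_0=\lambda y^2,\qquad y=1-\frac{|x|^2}{R^2},\qquad\lambda=2\|\varphi\|_\infty .$$
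For large $R$ we have $u_0\ge\varphi$ in $B_1$, so $T<\infty$ by comparison. Put
$g=|\nabla u_0|^2/u_0=16\lambda(1-y)R^{-2}$. Then
$$\Delta u_0=\frac g2-\frac{4N\lambda y}{R^2},\qquad
|\nabla u_0|^{\frac{2p}{p+1}}=g^{\frac p{p+1}}(u_0^p)^{\frac1{p+1}}\le g+u_0^p .$$
Since $q>\frac{2p}{p+1}$ and $|\nabla u_0|\le4\lambda/R$, we have
$m|\nabla u_0|^q\le\frac14(g+u_0^p)$ for large $R$. Hence
$$\Delta u_0+u_0^p-m|\nabla u_0|^q\ge\frac{4\lambda}{R^2}\big(1-(N+1)y\big)
+\frac34\lambda^py^{2p}\ge0$$
if $R$ is large enough. By comparison $u_t\ge0$, and so $u_0\in\CG$.

\step{Step 4: $\CG$ is nonempty in every domain.} We may assume that $0\in\Omega$. Let
$\bar u$ be the solution of Step 3, which blows up only at $0$, at a time $\bar T$. Let
$\chi\in C_c^\infty(\Omega\cap B_R)$ satisfy $0\le\chi\le1$ and $\chi=1$ in a ball $B'$
centred at $0$. For a sequence $t_n\uparrow\bar T$, let $u^n$ be the solution in $\Omega$
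with initial value $\chi\,\bar u(\cdot,t_n)$.

These data coincide with $\bar u(\cdot,t_n)$ in $B'$, and they are bounded in $C^1$ outside
$B'$. By Proposition \ref{grad} applied to $\bar u$, they satisfy \eqref{G1} with a common
$M$. We choose $\ell_1$ admissible in Lemma \ref{sharp} for this $M$, and so small that
$\bar u$ satisfies \eqref{G3} and $\bar v>\ell_1$ outside $B'$. Then all the $u^n$ satisfy
\eqref{G3} at $t=0$, hence at all times. So $\ell_2$ does not depend on $n$.

Choose $c_0,C_0,\ell$ as in Step 1, such that \eqref{zbar} holds. Then $u^n$ satisfies (a)
with $t_1=0$. For some $\alpha'>0$, the data are bounded in $C^{2,\alpha'}$ outside any
neighbourhood of $0$, and $\bar u(x,t_n)\to\infty$ as $x\to0$ and $n\to\infty$. Hence Lemma
\ref{reg} and the local Schauder estimates up to $t=0$ give (b) for all large $n$, with
$\tau$ independent of $n$. Finally (c) holds for large $n$. By Step 1,
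$\chi\,\bar u(\cdot,t_n)\in\CG$.\qed

\medskip
\noindent{\it Remark.} Two questions are not settled here. We do not know whether
alternative (i) of Theorem \ref{T1} occurs for some solution of the Dirichlet problem. It
cannot be excluded by a local argument, since the solutions of $u'=u^p$ solve the equation.
Nor do we know whether \eqref{upper} fails for some exceptional data.

\end{document}
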